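# Signatures of fractional revivals of all orders in the negativity of the Wigner function

Claude

*Autonomous unpublished manuscript*

## Abstract

**Keywords:** Kerr medium; fractional revivals; coherent states; photon-added coherent states; Wigner function; Diophantine approximation; theta sums.

For a coherent state of mean photon number $\nu$ propagating in a Kerr-like medium, we determine the $L^1$ norm of the Wigner function to within absolute constant factors, at every time and for every $\nu\ge1$. It is controlled by one rational approximation to $t/T_{\rm rev}$. As a consequence, a single indicator resolves every fractional revival with at most $c\sqrt\nu$ sub-packets. For three or more sub-packets we obtain the asymptotic line shape of the signature. At generic times the negativity is asymptotic to $\sqrt\nu$ times an explicit function on the space of planar lattices, which gives its time average and its limiting distribution. The results extend to photon-added coherent states.

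## 1. Introduction

A wave packet with a nonlinear energy spectrum first disperses, and later reassembles into one or several copies of itself [1]. The standard optical example is a single mode with Hamiltonian $H=\chi a^{\dagger2}a^2$ and revival time $T_{\rm rev}=\pi/\chi$. When $t/T_{\rm rev}=j/q$ in lowest terms, an initial coherent state (CS) $|\alpha\rangle$ becomes a superposition of $q$ coherent states [2].

Sudheesh [3] showed that this fractional revival registers in the $q$th moment of the field quadratures and not in lower moments. Higher orders therefore call for ever higher moments. He also plotted the Kenfack–Życzkowski indicator [4]

$$\delta(t)=\int d^2\beta\,|W(\beta;t)|-1\tag{1}$$

at $\alpha=1$, for a CS and for photon-added coherent states (PACS), and observed local minima for $q=2,3,4$. Other indicators have since been proposed, based on entropies [5], tomograms [6] and phase-space shear [7].

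The closest analytical results on $\delta$ are recent. Raza *et al.* [8] relate its dips to multi-component cat states, bound its maximum from below using well-separated components, and study its early growth in a cubic mean-field model. Zhu *et al.* [9] calculate the limit of $\delta$ for a fixed number of widely separated coherent states with distinct midpoints. These calculations concern special instants or early times.

For a different quantity, the cost of sampling a Kerr gate from phase shifters, Wang *et al.* [10] prove a dependence on the continued fraction of the gate parameter. Two devices used below also occur in their work: splitting the evolution into a resonant part and a detuning, and testing against a conjugate chirp.

In this paper we treat the exact evolution over the whole revival period, and allow the order of the fractional revival to grow with the field strength. The rest of the paper is arranged as follows.

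**Section 2** sets up the notation and derives upper bounds on $\delta$.

**Section 3** gives the matching lower bounds. The outcome is Eq. (8), valid at all times and for all $\nu\ge 1$.

**Section 4** derives the line shape of the signatures, Eq. (13).

**Section 5** finds the asymptotic value of $\delta$ at generic times, Eq. (21), and its statistics.

**Section 6** deals with an initial PACS, and **Section 7** lists what remains open.

## 2. Wave packets near a fractional revival

Let $\nu=|\alpha|^2\ge1$, $R=\sqrt\nu$, $\tau=t/T_{\rm rev}$ and $\mathsf N=a^\dagger a$. Rotations of phase space do not change $\delta$, so we drop them freely and take $\alpha=R$.

The letters $c,C$ denote positive constants, absolute unless a subscript shows otherwise, and $f\asymp g$ means $cg\le f\le Cg$. Limits refer to arbitrary sequences $(\nu,\tau)$ with $\nu\to\infty$. They are therefore uniform in time, and may be proved along subsequences.

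The central quantity is

$$\Lambda=\min_{q\ge1,\;j\in\mathbb Z}\big(q+\nu\,|q\tau-j|\big).\tag{2}$$

From now on $(j,q)$ is any minimizing pair. It is necessarily coprime. We put

$$\epsilon=\tau-j/q,\qquad w=2\pi\nu\epsilon,\qquad L=1+\nu|\epsilon|=\Lambda/q .$$

Dirichlet's theorem supplies $q'\le R$ and $j'$ with $|q'\tau-j'|\le1/R$. Hence

$$\Lambda\le2R,\qquad q|\epsilon|\le2/R.\tag{3}$$

The sequence $(-1)^{jn}e^{-i\pi jn^2/q}$ has period $q$, and its Fourier coefficients $g_n$ are Gauss sums of modulus $q^{-1/2}$ [1, 2]. Up to a phase and a rotation, the state at time $t$ is therefore

$$\sum_{n\bmod q}g_n\psi_n,\qquad \psi_n=e^{2\pi in\mathsf N/q}\,V|\alpha\rangle,\qquad V=e^{-i\pi\epsilon(\mathsf N-\nu)(\mathsf N-\nu-1)}.\tag{4}$$

Let $W_{\psi,\psi'}$ be the Wigner function of $|\psi\rangle\langle\psi'|$. Then $W=\sum_{d=0}^{q-1}W^{(d)}$, where

$$W^{(d)}=\sum_n g_{n+d}\,g_n^*\,W_{\psi_{n+d},\psi_n}.$$

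Each sub-packet is an arc of length about $L$ on the circle of radius $R$. Two sub-packets interfere near the midpoint of the chord joining them. Appendix A makes this quantitative:

$$\|W^{(d)}\|_1\le CL,\tag{5}$$

$$\int_{\left||\beta|-R|\cos(\pi d/q)|\right|\ge D}d^2\beta\,|W^{(d)}|\le CL^2/D\qquad(D>0),\tag{6}$$

$$\|W^{(d)}\|_1\le C\big(1+L^{3/2}R^{-1/2}\big)\qquad\text{if }d=0\text{ or }d=q/2.\tag{7}$$

The improvement in Eq. (7) arises because the two arcs are then parallel. For $q=1,2$ there are no other terms.

## 3. Signatures of fractional revivals in the non-classicality indicator

Our first result is that, *for all $\nu\ge1$ and all $t$,*

$$1+\delta(t)\asymp\Gamma,\qquad 
\Gamma=\begin{cases}q+\nu|q\tau-j|,& q\ge3,\\[2pt] 1+\nu^{5/4}|\tau-j/q|^{3/2},& q=1,2.\end{cases}\tag{8}$$

The upper bound follows by summing Eq. (5) or Eq. (7) over $d$. Since $\Gamma\le CR$ and $\|W\|_1\ge1$, the lower bound needs proof only for large $R$.

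### 3.1 Angular harmonics of the Wigner function

We use an exact series, of a kind long known for this model (see, e.g., [11]). Take the state as $e^{-i\pi\tau\mathsf N^2}|\alpha\rangle$ and write

$$W(re^{i\theta})=\sum_kW_k(r)\,e^{-ik\theta}.$$

The harmonic $W_k$ involves only the density matrix elements $\rho_{n+k,n}(t)=\rho_{n+k,n}(0)\,e^{-i\omega(2n+k)}$, where $\omega=\pi k\tau$. These coincide with the corresponding elements of $|Re^{-i\omega}\rangle\langle Re^{i\omega}|$, whose Wigner function is

$$\tfrac2\pi\exp\!\big[-2r^2-\nu(1+e^{-2i\omega})+4rRe^{-i\omega}\cos\theta\big].$$

It follows that, for any integer $l$,

$$W_k(r)=(-1)^{kl}f_k\big(r,\pi(k\tau-l)\big),\qquad 
f_k(r,\omega)=\tfrac2\pi\,e^{-2(r-R\cos\omega)^2+i\Phi}\,e^{-z}I_k(z).\tag{9}$$

Here $I_k$ is the modified Bessel function, and

$$z=4rRe^{-i\omega},\qquad \Phi(r,\omega)=\nu\sin2\omega-4rR\sin\omega .$$

For $|z|\ge1$ and $|\arg z|\le\pi/2-\eta$, Appendix B gives

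$$e^{-z}I_k(z)=\frac{e^{-k^2/2z}}{\sqrt{2\pi z}}+O_\eta\!\left(\frac{|z|^{-3/2}}{1+k^2/|z|}\right).\tag{10}$$

Thus the $k$th harmonic lives on a ring of unit width and radius $R|\cos\pi k\tau|$. The signature in the $k$th moment found in [3] appears when this ring reaches the outer circle $r=R$. The indicator $\delta$ responds to all the rings at once.

### 3.2 Three or more sub-packets

We count the resolved rings by means of

$$\|W\|_1\ge2\pi\int_0^\infty r\,\max_k|W_k(r)|\,dr.\tag{11}$$

For every $q\ge3$, at least $cq$ integers $n$ satisfy $\frac14\le n/q\le\frac25$. Let $\sigma=\pm1$ be the sign of $\epsilon$, with either choice if $\epsilon=0$. For these $n$, consider the angles

$$\varphi=\pi\big(n/q+s\sigma L/R\big),\qquad 0\le s\le\tfrac1{10}.$$

Since $L/R\le2/q$, they fill disjoint intervals inside $[\pi/6,7\pi/15]$, of total length at least $c\Lambda/R$.

Given such an angle, choose $k$ with $kj\equiv n\pmod q$ and $sR\le k<sR+q$. By Eq. (3), $k\le3R$, and $\pi k\tau$ lies within $3\pi/R$ of $\varphi$ modulo $\pi$. Equations (9) and (10) then give $|W_k(R\cos\varphi)|\ge c/R$.

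The radii $R\cos\varphi$ exceed $cR$ and form a set of measure at least $c\Lambda$. Equation (11) yields $\|W\|_1\ge c\Lambda$.

### 3.3 Full and half revivals

Here the phases of the rings matter. Let $q\le2$ and $\epsilon\ne0$, and put $\lambda=(R|\epsilon|)^3\le8$.

We use the harmonics $k=2n$ with $R/100\le n\le R/50$. For these, $W_{2n}(r)=f_{2n}(r,\omega_n)$ with $\omega_n=2\pi n\epsilon$ and $|\omega_n|<0.26$. Let $J(r)$ be the set of such $n$ with $|r-R\cos\omega_n|\le1$. Equations (9) and (10) show that

$${\rm Re}\,\big[W_{2n}(r)\,e^{-i\Phi(r,\omega_n)}\big]\ge c/R\qquad(n\in J(r)).\tag{12}$$

Because $|d(R\cos\omega_n)/dn|\asymp\lambda^{2/3}$, the set $J(r)$ is an interval of integers of length at most $C\lambda^{-2/3}$. On this interval

$$\Big|\frac{d^2\Phi}{dn^2}\Big|=(2\pi\epsilon)^2\,4R\,|\sin\omega_n|\,(2R\cos\omega_n-r)\asymp\lambda .$$

Van der Corput's estimate [12] states that $|\sum_n e^{if(n)}|\le C(Y\lambda^{1/2}+\lambda^{-1/2}+1)$ over an interval of length $Y$ on which the real phase satisfies $|f''|\asymp\lambda$. The function

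$$T(r,\theta)=\sum_{n\in J(r)}e^{2in\theta-i\Phi(r,\omega_n)}$$

therefore obeys $|T|\le C\lambda^{-1/2}$. Integrating $WT$ over $\theta$ and using Eq. (12), we get

$$\int|W|\,d\theta\ge c\lambda^{1/2}\,\#J(r)/R.$$

Now integrate against $r\,dr$. Each of the $\asymp R$ values of $n$ belongs to $J(r)$ on an interval of length 2, where $r\asymp R$. Hence $\|W\|_1\ge cR\lambda^{1/2}=c\nu^{5/4}|\epsilon|^{3/2}$. This completes the proof of Eq. (8).

### 3.4 Identification of fractional revivals

For distinct fractions we have $q|q'\tau-j'|+q'|q\tau-j|\ge1$. The product of the two corresponding expressions in Eq. (2) is therefore at least $\nu$. Consequently, any reduced fraction with $q<R/2$ is the minimizer throughout the window $|\tau-j/q|\le1/(2qR)$.

By Eq. (8), $1+\delta\asymp q$ at the centre of this window and $1+\delta\asymp R$ at its ends. *Every fractional revival of order $q\le c\sqrt\nu$ thus produces its own dip in $\delta$.* Conversely, $1+\delta$ can be a sufficiently small fraction of $\sqrt\nu$ only inside one of these windows.

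The floor of a dip, where $1+\delta$ stays within a fixed large factor of its central value, has width $\asymp\nu^{-1}$ in $\tau$ for every $q\ge3$. For $q=1,2$ the width is $\asymp\nu^{-5/6}$, the scale familiar from the limits of Kerr squeezing [13]. At the time $\tau\asymp|\alpha|^{-3/2}$, which marks the start of the non-Gaussian regime in [8], the negativity is already of order $\nu^{1/8}$.

## 4. The line shape at a fractional revival

Our second result is the following. *If $q\ge3$ and $\Lambda/R\to0$, then*

$$\delta=(1+o(1))\,\frac4\pi\sum_{0<d<q/2}h\Big(\frac{\pi d}q\Big)+\varrho,\qquad 
h(\varphi)=\big[1+4w^2(1+w^2)\sin^22\varphi\big]^{1/4},\tag{13}$$

*where $\varrho=0$ for odd $q$ and $0\le\varrho\le1$ for even $q$.*

Both $q$ and $w$ may grow with $\nu$, and the sum is $\asymp\Lambda$. For $w=0$ and fixed odd $q$, the formula reduces to the value $2(q-1)/\pi$ of [9].

### 4.1 Bounded $\Lambda$

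We may assume that $q$ is fixed and $w$ converges. Write $V=\exp[-\frac{iw}2Y(Y-1/R)]$ with $Y=(\mathsf N-\nu)/R$.

After displacing $|\alpha\rangle$ to the vacuum, $Y$ becomes $a+a^\dagger+a^\dagger a/R$. This tends to $a+a^\dagger$ on the span of the Fock states, which is a core, and hence in the strong resolvent sense. The displaced packet therefore converges in norm to the Gaussian state $e^{-iw(a+a^\dagger)^2/2}|0\rangle$, whose covariance matrix is

$$\Sigma=\frac12\begin{pmatrix}1&-2w\\-2w&1+4w^2\end{pmatrix}.$$

Each $W_{\psi_{n+d},\psi_n}$ is a plane wave times a translate of the cross Wigner function of the two centred packets. The latter converges in $L^2$, and also in $L^1$ by the tail bound (A1).

For two centred Gaussian states, $|W_{\psi,\psi'}|$ is a Gaussian of height $\frac2\pi|\langle\psi'|\psi\rangle|$ and squared $L^2$ norm $1/\pi$. Its integral is thus

$$|\langle\psi'|\psi\rangle|^{-1}=\det(\Sigma+\Sigma')^{1/4}.$$

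When $\Sigma'$ is $\Sigma$ rotated through $2\pi d/q$, this equals $h(\pi d/q)$.

A chord that is not a diameter is determined by its midpoint. The different terms therefore separate as $R\to\infty$, except for those with $d=q/2$. They contribute to $\|W\|_1$ as follows.

- The terms with $d=0$ contribute 1 in total.
- Each of the $q$ conjugate pairs with a given $0<d<q/2$ contributes $\frac2q\cdot\frac2\pi h(\pi d/q)$. The factor $2/\pi$ is the mean of $|\cos|$ over the increasingly rapid fringes.
- The terms with $d=q/2$ contribute at most $h(\pi/2)=1$.

This gives Eq. (13).

### 4.2 Reduction to a lattice sum

For large $L$ the sub-packets are no longer Gaussian, so we return to the rings. Fix a small $\eta>0$ and let $I_\eta=[\eta,\pi/2-\eta]$. Let $\mathcal A$ be the annulus $r=R\cos\varphi$, $\varphi\in I_\eta$.

Outside $\mathcal A$ we use Eq. (7) for $d=0,q/2$, and Eq. (6) with $D=c\eta^2R$ when $\pi\min(d,q-d)/q\in I_{2\eta}$. At most $C\eta q$ values of $d$ remain, and for them we use Eq. (5). Thus

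$$\int_{\mathcal A^c}d^2\beta\,|W|\le C\big(\eta\Lambda+\eta^{-2}\Lambda L/R+1+L^{3/2}R^{-1/2}\big).\tag{14}$$

Inside $\mathcal A$ the relevant functions are

$$G_\varphi(\xi,y)=\exp\!\Big[-\tfrac18(1+i\tan\varphi)\,\xi^2-(1-e^{-2i\varphi})\,y^2\Big],$$

$$S(\varphi,\theta)=\sum_{k,l}(-1)^{kl}e^{-ik\theta-2\pi i\nu(k\tau-l)}\,G_\varphi\big(k/R,\ \pi R(k\tau-l)-R\varphi\big).$$

Let $\langle\cdot\rangle$ denote the mean over $\theta$, and let $\kappa=4\sqrt2\,\pi^{-3/2}$. Appendix C shows that, uniformly in $\tau$,

$$\int_{\mathcal A}d^2\beta\,|W|=\kappa R\int_{I_\eta}\sin\varphi\sqrt{\cos\varphi}\;\langle|S|\rangle\,d\varphi+O_\eta(1).\tag{15}$$

Whenever $\Lambda\to\infty$ and $L/R\to0$, we therefore have

$$\delta=\kappa R\int_{I_\eta}\sin\varphi\sqrt{\cos\varphi}\;\langle|S|\rangle\,d\varphi+O(\eta\Lambda)+o(\Lambda).\tag{16}$$

### 4.3 Large $\Lambda$

Let $\Lambda\to\infty$ with $\Lambda/R\to0$. Split $S$ into the sums $S_d$ over the lines $kj-lq=d$. On such a line the second argument of $G_\varphi$ is $y_d+w\xi/2$, where $y_d=R(\pi d/q-\varphi)$, and $\xi=k/R$ advances in steps of $q/R$. The sign and phase factors form a geometric sequence along the line, because $n^2\equiv n\pmod2$.

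Hence $S_d$ is a Fourier series whose coefficients sample a complex Gaussian $G(\xi)$. Its quadratic coefficient $-A$ satisfies

$$8\,{\rm Re}\,A=\Omega:=1+4w^2\sin^2\varphi,\qquad 8|A|=h(\varphi)^2/\cos\varphi .$$

By Poisson summation, $S_d$ is a periodization of the Fourier transform $\hat G$. The triangle inequality gives

$$\langle|S_d|\rangle\le\frac{\|\hat G\|_1}{2\pi}=\Big(\frac{|A|}{{\rm Re}\,A}\Big)^{1/2}\max|G|
=\frac{h(\varphi)}{\sqrt{\Omega\cos\varphi}}\,e^{-2y_d^2\sin^2\varphi/\Omega}=:B_d .\tag{17}$$

On $I_\eta$, both $\Omega$ and $|A|$ are comparable to $L^2$. The width of $|\hat G|$ relative to the period is then $O_\eta(qL/R)\to0$. The periodized copies separate, and $\langle|S_d|\rangle=(1+o(1))B_d$ uniformly.

The $y_d$ are spaced by $\pi R/q$. At a given $\varphi$, all the $B_d$ other than the largest add up to $O_\eta(e^{-c_\eta R^2/\Lambda^2})$. Thus

$$\langle|S|\rangle=(1+o(1))\sum_dB_d+o(\Lambda/R).\tag{18}$$

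As a function of $\varphi$, $B_d$ is a peak of width $O_\eta(L/R)$ at $\pi d/q$. The logarithmic derivatives of $h$, $\Omega$ and $\sin\varphi$ are $O_\eta(1)$, so these factors may be frozen at the centre. A peak centred in $I_{2\eta}$ then contributes

$$(1+o(1))\,\kappa\sqrt{\pi/2}\;h(\pi d/q)=(1+o(1))\,\tfrac4\pi\,h(\pi d/q)$$

to Eq. (16).

The other $d$ with $0<d<q/2$ number $O(\eta q)$. Each contributes $O(L)$, both to Eq. (16) and to the sum in Eq. (13). The tails of the peaks with $d\le0$ or $d\ge q/2$ contribute $o(\Lambda)$. Letting $\eta\to0$ proves Eq. (13).

## 5. Non-classicality at generic times

The sum $S$ runs over the lattice of unit cell area

$$\mathcal L_{\tau,\nu}=\big\{\big(k/R,\ R(k\tau-l)\big):k,l\in\mathbb Z\big\}.$$

Put $\tilde G_\varphi(\xi,y)=G_\varphi(\xi,\pi y)$. For any lattice $\mathcal L$ of unit cell area, with basis $v_1,v_2$, define

$$\Theta_\varphi(u,\gamma)=\sum_{n\in\mathbb Z^2}(-1)^{n_1n_2}e^{2\pi in\cdot\gamma}\,\tilde G_\varphi(n_1v_1+n_2v_2-u).$$

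Let $M_\varphi(\mathcal L)$ be the mean of $|\Theta_\varphi|$ over $u\in\mathbb R^2/2\mathcal L$ and $\gamma\in\mathbb R^2/\mathbb Z^2$. A change of basis alters $n_1n_2$ by a linear form modulo 2, which only shifts $\gamma$. The mean is therefore independent of the basis. We set

$$\mathcal F(\mathcal L)=\kappa\int_0^{\pi/2}\sin\varphi\sqrt{\cos\varphi}\;M_\varphi(\mathcal L)\,d\varphi .\tag{19}$$

Parseval's relation gives $M_\varphi^2\le\|\tilde G_\varphi\|_2^2=1/\sin\varphi$. Hence $\mathcal F$ is continuous, by dominated convergence, and

$$0<\mathcal F\le\kappa\int_0^{\pi/2}\sqrt{\sin\varphi\cos\varphi}\,d\varphi=\tfrac\kappa2\,{\rm B}\big(\tfrac34,\tfrac34\big)<0.861,\tag{20}$$

where ${\rm B}$ is the beta function.

Our third result is this. *If $R\,{\rm dist}(k\tau,\mathbb Z)\to\infty$ for each fixed integer $k\ge1$, then*

$$\delta=(1+o(1))\,\sqrt\nu\;\mathcal F(\mathcal L_{\tau,\nu}).\tag{21}$$

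*In particular, Eq. (21) holds at every fixed irrational $\tau$.*

### 5.1 Derivation

The hypothesis and Eq. (3) force $q\to\infty$, and hence $L/R\to0$. There are two cases.

Suppose first that $\Lambda/R\to0$. Choose $v_1=(q/R,Rq\epsilon)$. The derivation of Eqs. (17) and (18) applies to $\Theta_\varphi$, with the mean over $\gamma_1$ in place of that over $\theta$. The mean over $u$ shifts the $y_d$ uniformly modulo $\pi R/q$. Therefore

$$M_\varphi\le\frac{q\,h(\varphi)}{R\sqrt{2\pi}\,\sin\varphi\sqrt{\cos\varphi}}\tag{22}$$

for all $\varphi$, with asymptotic equality on each $I_\eta$. It follows that

$$R\mathcal F=(1+o(1))\,\frac{4q}{\pi^2}\int_0^{\pi/2}h\,d\varphi .$$

This agrees with the Riemann sum in Eq. (13), since $h$ has total variation $O(L)=o(\Lambda)$.

Suppose next that $\Lambda/R$ stays bounded below. Then so do the lengths of the shortest lattice vectors. By Mahler's compactness criterion we may assume that there are convergent bases $v_i=(k_i/R,\ R(k_i\tau-l_i))$. In such a basis $S(\varphi,\theta)=\Theta_\varphi(u,\gamma)$, with

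$$u=(0,R\varphi/\pi)=\pm\frac\varphi\pi(k_2v_1-k_1v_2),\qquad \gamma=\gamma_0-\frac{\theta}{2\pi}(k_1,k_2),$$

where $\gamma_0$ is independent of $\varphi$ and $\theta$.

For each fixed $n\ne0$ we have $|n_1k_1+n_2k_2|\to\infty$. Otherwise, along a subsequence, the bounded vector $n_1v_1+n_2v_2$ would have a constant index $k$. The hypothesis excludes $k\neq0$, while a nonzero vector with $k=0$ has length at least $R$.

Now consider a character of the four-dimensional torus of $(u,\gamma)$. If it depends on $\gamma$, its mean over $\theta$ is eventually zero. If it is nontrivial and depends only on $u$, its frequency in $\varphi$ diverges. By Weyl's criterion, $(\varphi,u,\gamma)$ becomes uniformly distributed on the product of $I_\eta$ and the torus.

In basis coordinates the functions $|\Theta_\varphi|$ converge uniformly on this product. We may therefore replace $\langle|S|\rangle$ by $M_\varphi$ in Eq. (16), with error $o(R)$. Letting $\eta\to0$ proves Eq. (21), because $\mathcal F$ is positive at the limiting lattice.

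### 5.2 Statistics over a revival period

We follow the route used by Marklof [14] for theta sums. Sarnak's theorem on long closed horocycles [15] states that

$$\int_0^1f(\mathcal L_{\tau,\nu})\,d\tau\to\int f\,d\mu$$

for every bounded continuous $f$. Here $\mu$ is the ${\rm SL}(2,\mathbb R)$-invariant probability measure on lattices of unit cell area.

The condition $R\,{\rm dist}(k\tau,\mathbb Z)\ge R^{1/4}$ for all $1\le k\le R^{1/4}$ fails on a set of measure at most $2R^{-1/2}$. Off this set, Eq. (21) holds uniformly. Thus, *at a uniformly random time, $\delta/\sqrt\nu$ converges in distribution to $\mathcal F(\mathcal L)$, with $\mathcal L$ drawn from $\mu$.* Since $\delta/\sqrt\nu$ is bounded, we also obtain

$$\frac1{T_{\rm rev}}\int_0^{T_{\rm rev}}\delta(t)\,dt=(1+o(1))\,\sqrt\nu\int\mathcal F\,d\mu .\tag{23}$$

The function $\mathcal F$ is continuous and positive, and takes arbitrarily small values by Eq. (22). As $\mu$ has full support, the limit law is not concentrated at a point. The relative fluctuations of $\delta$ persist in arbitrarily strong fields.

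## 6. The case of an initial PACS

Let $\delta_m$ be the indicator for the initial state $|\alpha,m\rangle\propto a^{\dagger m}|\alpha\rangle$. With $b=a-R$, this state is proportional to $(1+b^\dagger/R)^m|\alpha\rangle$. It therefore differs from $|\alpha\rangle$ by $O_m(1/R)$ in the norm $\|\cdot\|_{(8)}$ of Appendix A. The bilinear bound (A2) and Eq. (8) give

$$1+\delta_m(t)=\big(1+\delta(t)\big)\big(1+O_m(\nu^{-1/2})\big)\tag{24}$$

uniformly in $t$.

All the foregoing results thus hold for each fixed $m$, with constants that may depend on $m$. It was observed in [3] that revival signatures distinguish a PACS from a CS clearly only in weak fields. Equation (24) proves the corresponding statement for $\delta$.

## 7. Concluding remarks

The negativity of the Wigner function detects fractional revivals of all orders up to $c\sqrt\nu$, and the height of the floor of each dip measures the order. Equation (8) covers all times. Equations (13) and (21) supply the leading coefficient in the dips with $q\ge3$ and at generic times.

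The leading coefficient has not been found here for $q\le2$. Nor has it been evaluated in the crossover where $\Lambda\asymp\sqrt\nu$ and $\tau$ lies within $O(\nu^{-1/2})$ of a fixed rational. The constants in Eq. (8) have not been optimized. The analysis is for unitary evolution, and it would be of interest to see how photon loss, studied in [8], modifies these laws.

## Appendix A. Bounds on the interference terms

Let $X,P$ be real linear combinations of the quadratures, with $[X,P]=i$. We say that $\psi$ *fits a box* of sides $\ell_1,\ell_2$ and centre $(X_0,P_0)$, with constant $M$, if

$$\|(X-X_0)^n\psi\|\le M\ell_1^n,\qquad\|(P-P_0)^n\psi\|\le M\ell_2^n\qquad(n=0,1,2).$$

Let $\psi'$ fit a translate of this box with constant $M'$, and let $(\bar X,\bar P)$ be the midpoint of the two centres. Multiplying a Wigner function by a linear function amounts to taking an anticommutator:

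$$(X-\bar X)W_{\psi,\psi'}=\tfrac12\big(W_{(X-X_0)\psi,\psi'}+W_{\psi,(X-X_0')\psi'}\big).$$

Apply this twice, do the same for $P$, and use Moyal's identity $\|W_{\psi,\psi'}\|_2=\pi^{-1/2}\|\psi\|\|\psi'\|$. With $s^2=(X-\bar X)^2/\ell_1^2+(P-\bar P)^2/\ell_2^2$, we get $\|(1+s^2)W_{\psi,\psi'}\|_2\le CMM'$. The Cauchy–Schwarz inequality then gives

$$\int_{s\ge s_0}d^2\beta\,|W_{\psi,\psi'}|\le\frac{CMM'\sqrt{\ell_1\ell_2}}{1+s_0}\qquad(s_0\ge0).\tag{A1}$$

To find boxes for the sub-packets, put $b=a-R=(x+ip)/\sqrt2$ and $\|\psi\|_{(n)}=\|(1+b^\dagger b)^{n/2}\psi\|$. All these norms equal 1 for $|\alpha\rangle$. Let

$$K=2\pi\epsilon(\mathsf N-\nu)=(w/R)\,(b+b^\dagger+b^\dagger b/R).$$

Since $V^\dagger aV=e^{-iK}a$, we have exactly

$$V^\dagger bV=b-iw(b+b^\dagger)+E,$$

$$E=R(e^{-iK}-1+iK)+(e^{-iK}-1)\,b-iw\,b^\dagger b/R .$$

For $|s|\le1$, conjugation by the rotation $e^{-isK}$ multiplies $b$ by a phase and adds a constant of modulus at most $2\pi R|\epsilon|\le4\pi$. These rotations are therefore uniformly bounded in each $\|\cdot\|_{(n)}$. Taylor's formula with integral remainder now gives

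$$\|E\psi\|_{(n)}+\|E^\dagger\psi\|_{(n)}\le C_n\,\frac{|w|+w^2}R\,\|\psi\|_{(n+4)} .$$

Up to errors of this size, $V$ sends $x$ to $x$ and $p$ to $p-2wx$. Recalling that $|w|\le4\pi R$, we find that $V\psi$ fits the following boxes centred at $\beta=R$, with constant $C\|\psi\|_{(8)}$.

(i) A square of side $L$, in any orientation.

(ii) If $|w|\ge1$, the box with $X=x+p/2w$, $P=p$, $\ell_1=|w|^{-1}+w^2/R$ and $\ell_2=|w|$.

Each $W^{(d)}$ consists of $q$ terms of weight $1/q$. Equations (5) and (6) follow from (i) and (A1).

A rotation through $\pi$ carries box (ii) to a translate of itself, and $\ell_1\ell_2=1+|w|^3/R$. This gives Eq. (7), the case $|w|<1$ being covered by (i).

The argument applies equally to two different initial vectors. With $U=e^{-iHt}$,

$$\|W_{U\psi,U\psi'}\|_1\le C\,\Gamma\,\|\psi\|_{(8)}\|\psi'\|_{(8)}.\tag{A2}$$

## Appendix B. A uniform estimate for $I_k(z)$

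The numbers $e^{-z}I_k(z)$ are the Fourier coefficients of $e^{-z(1-\cos s)}$. The numbers $(2\pi z)^{-1/2}e^{-k^2/2z}$ are those of the $2\pi$-periodization of $e^{-zs^2/2}$. Let $\Delta(s)$ be the difference of these two functions.

In the sector concerned, ${\rm Re}\,z\ge c_\eta|z|$. On $[-\pi,\pi]$ we have $1-\cos s=s^2/2+O(s^4)$ and $1-\cos s\ge2s^2/\pi^2$. Therefore

$$|\Delta|+|\Delta''|/|z|\le C_\eta\,|z|^{-1}e^{-c_\eta|z|s^2}.$$

Integrating over $s$, and integrating by parts twice for the term in $k^2$, gives Eq. (10). The same integration by parts applied to $e^{-z(1-\cos s)}$ gives

$$|e^{-z}I_k(z)|\le C\,\frac{(1+|z|)^2}{1+k^2}\qquad({\rm Re}\,z\ge0).\tag{B1}$$

## Appendix C. Calculation of $\int|W|$ over the annulus

In this appendix constants may depend on $\eta$. Let $r=R\cos\varphi$ with $\varphi\in I_\eta$. For each $k$, choose $l$ so that $\omega=\pi(k\tau-l)$ lies in $(-\pi/2,\pi/2]$.

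If $\big||\omega|-\varphi\big|>\eta/2$, then $W_k=O\big(e^{-c\nu}/(1+k^2)\big)$ by Eqs. (9) and (B1). The terms of $W$ with $\omega$ near $-\varphi$ are the complex conjugates of those with $\omega$ near $\varphi$, under $(k,l)\to(-k,-l)$.

For $|\omega-\varphi|\le\eta/2$, put $\xi=k/R$ and $y=R(\omega-\varphi)$. Then $|r-R\cos\omega|\ge c|y|$, and

$$r-R\cos\omega=y\sin\varphi+O(y^2/R),\qquad z=4\nu\cos\varphi\;e^{-i\varphi}e^{-iy/R},$$

$$\Phi=\nu(2\varphi-\sin2\varphi)-2\nu\omega-y^2\sin2\varphi+O(|y|^3/R).$$

Let $\Psi=\nu(2\varphi-\sin2\varphi)+\varphi/2$. Equations (9) and (10) give

$$f_k(r,\omega)=\frac{e^{i\Psi-2i\nu\omega}\,G_\varphi(\xi,y)}{R\sqrt{2\pi^3\cos\varphi}}+O\Big(\frac{e^{-cy^2}}{R^2(1+\xi^2)}\Big).$$

The terms of $S$ with $|y|>\eta R/2$ are exponentially small. Hence, on $\mathcal A$,

$$W=\frac{2\,{\rm Re}\,(e^{i\Psi}S)}{R\sqrt{2\pi^3\cos\varphi}}+\mathcal E .$$

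The $k$th harmonic of $\mathcal E$ has squared norm $O\big(R^{-3}(1+\xi^2)^{-2}\big)$ with respect to $r\,dr$. Parseval's relation gives $\|\mathcal E\|_{L^2(\mathcal A)}\le C/R$. As $\mathcal A$ has area at most $\pi R^2$, we get $\|\mathcal E\|_{L^1(\mathcal A)}\le C$. Using $d^2\beta=\nu\sin\varphi\cos\varphi\,d\varphi\,d\theta$, we obtain

$$\int_{\mathcal A}d^2\beta\,|W|=R\sqrt{2/\pi^3}\iint|{\rm Re}\,(e^{i\Psi}F)|\,d\varphi\,d\theta+O(1),\qquad F=\sin\varphi\sqrt{\cos\varphi}\;S.\tag{C1}$$

It remains to average over the fringes. We have $\Psi'\asymp\nu$ and $|\Psi''|\le C\nu$. Take $\Psi$ as the variable of integration and freeze $F/\Psi'$ on each period. The error is bounded by a constant times the sum of the total variation and the supremum of $F/\Psi'$. Therefore

$$\Big|\int_{I_\eta}\Big(|{\rm Re}\,(e^{i\Psi}F)|-\tfrac2\pi|F|\Big)d\varphi\Big|\le\frac C\nu\int_{I_\eta}\big(|F|+|\partial_\varphi F|\big)\,d\varphi .$$

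The $k$th harmonics of $F$ and of $R^{-1}\partial_\varphi F$ have squared norms $O(R^{-1}e^{-c\xi^2})$ on $I_\eta$. By Parseval's relation, the right-hand side integrates over $\theta$ to $O(1/R)$. We may thus replace $|{\rm Re}\,(e^{i\Psi}F)|$ by $\frac2\pi|F|$ in Eq. (C1), at a cost $O(1)$. Since $\sqrt{2/\pi^3}\cdot\frac2\pi\cdot2\pi=\kappa$, this is Eq. (15).
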